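\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\usepackage{tikz}

\tikzset{
  vtx/.style={circle,draw,fill=black,inner sep=1.6pt},
  wt/.style={font=\small,inner sep=1.5pt,fill=white},
  del/.style={dashed,thick},
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\calD}{\mathcal{D}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
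\DeclareMathOperator{\re}{Re}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Deleting sets of edges]{Sharp bounds for noncommutative distances under the deletion of sets of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d^D$ be the noncommutative (Connes) distance of a Dirac operator $D$ on a finite weighted graph, and let $D'$ arise from $D$ by deleting edges. Swartz proved the sharp bound $d^D/d^{D'}\le 2/\sqrt3$ for the deletion of one edge. We treat arbitrary sets of edges. On $n$ vertices the ratio is at most an explicit cotangent sum $\kappa_n\sim\frac1\pi\log n$, and this bound is sharp exactly when $n\equiv2\pmod 4$. The optimal constant for the deletion of $k$ edges is $\frac1\pi\log k+O(\log\log k)$.

We also describe how the ratio depends on the graph. It is bounded on a class of graphs if and only if the class has bounded degeneracy. It never exceeds $1$ if and only if each edge lies on at most one cycle and no cycle has length divisible by $4$.
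\end{abstract}

\maketitle

\section{Introduction}

A \textit{Dirac operator} on a finite simple graph $G=(V,E)$ is a real symmetric matrix $D=(d_{jk})$, indexed by $V$, whose entries are nonnegative and vanish off the edges of $G$. The edge $\{j,k\}$ has \textit{weight} $w_{jk}=1/d_{jk}\in(0,+\infty]$; in particular, an entry on an edge may be zero. A real diagonal matrix $A=\diag(a_j)$ is \textit{admissible} for $D$ if $\Norm{[A,D]}\le1$, and the \textit{noncommutative distance} \cite{Con94,IKM01} is
\[
 d^D(x,y)=\sup\{\,|a_x-a_y| : A\text{ is admissible for }D\,\}.
\]
To \textit{delete} a set $F\subseteq E$ is to replace the entries of $D$ on $F$ by zero. The resulting operator is always denoted $D'$.

Besnard \cite[Section 3.1]{Bes21} asked whether deletion can only increase distances, that is, whether
\begin{equation}\label{eq:question}
 d^{D'}(x,y)\ge d^D(x,y);
\end{equation}
see also \cite[Remark 2.3]{CLPS25}. Swartz \cite{Swa26} recently gave a negative answer. He proved that $d^D\le\frac2{\sqrt3}\,d^{D'}$ when $F$ is a single edge and that this constant is optimal \cite[Theorem 1.3]{Swa26}. He also showed that \eqref{eq:question} can fail on a cycle if and only if its length is divisible by $4$ \cite[Theorem 1.4]{Swa26}.

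Much less was known for larger sets $F$. Iterating Swartz's bound gives the factor $(2/\sqrt3)^{|F|}$. Besnard's estimates give the factor $2$ when $F$ is a matching, and in general the maximum degree of $G-F$, which can be as large as $|V|-1$ \cite[Section 3.1, Theorems 1 and 5]{Bes21}. These results leave open whether one constant works for all $F$. We show that none does, and that the true growth is logarithmic.

Define $R(G)$ to be the least $R\ge1$ such that $d^D(x,y)\le R\,d^{D'}(x,y)$ for all Dirac operators $D$ on $G$, all $F\subseteq E$, and all $x,y\in V$. Then $R(H)\le R(G)$ for every subgraph $H$ of $G$, so $R(K_n)$ is the optimal constant for graphs on $n$ vertices. Put
\[
 L_n=\frac1n\sum_{t=1}^n\left|\cot\frac{(2t-1)\pi}{2n}\right|,\qquad \kappa_n=\frac{1+L_n}2 .
\]
For instance, $\kappa_2=1$, $\kappa_6=4/3$, and $\kappa_{10}=(3+2\sqrt5)/5$.

\begin{theorem}\label{thm:main}
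Let $D$ be a Dirac operator on a graph with $n\ge2$ vertices, and let $D'$ be obtained by deleting any set of edges. Then
\[
 d^D(x,y)\le\kappa_n\,d^{D'}(x,y)
\]
for all $x,y$. If $n\equiv2\pmod4$, equality is attained on a weighted $K_{n/2,n/2}$, so $R(K_n)=\kappa_n$. For every other $n$ we have $R(K_n)<\kappa_n$. For all $n$, with $\gamma$ denoting Euler's constant,
\[
 R(K_n)=\frac1\pi\log n+\frac12+\frac1\pi\left(\gamma+\log\frac4\pi\right)+O\!\left(\frac1n\right).
\]
\end{theorem}

One can instead limit the number of deleted edges and allow the graph to be arbitrary. Let $R_k$ be the optimal constant over all graphs and all $F$ with $|F|\le k$. Swartz's theorem says that $R_1=2/\sqrt3$.

\begin{theorem}\label{thm:kedges}
We have $R_k\le1+\kappa_{2k}$ for all $k\ge1$. As $k\to\infty$,
\[
 \frac1\pi\log k-\frac5\pi\log\log k-O(1)\le R_k\le\frac1\pi\log k+O(1).
\]
\end{theorem}

We next ask which graphs allow a large ratio. Write $\Delta(G)$ for the maximum degree of $G$, and $\delta^*(G)$ for its \textit{degeneracy}, the largest minimum degree of a subgraph.

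\begin{theorem}\label{thm:sparse}
There is an absolute constant $c>0$ such that every graph $G$ with at least one edge satisfies
\[
 c\log\delta^*(G)\le R(G)\le\min\left\{\frac12+\sqrt{\delta^*(G)},\ \frac{1+\sqrt{\Delta(G)}}2\right\}.
\]
The hypercube of dimension $\Delta$ satisfies $R(Q_\Delta)\ge\frac12\sqrt{\Delta+3}$.
\end{theorem}

Thus $R$ is bounded on a class of graphs exactly when $\delta^*$ is. Complete graphs and hypercubes show that neither side can be improved in order of magnitude, and the bound in terms of $\Delta$ is within $1/2$ of optimal for every $\Delta$. Our last result extends Swartz's classification from cycles to all graphs.

\begin{theorem}\label{thm:cactus}
For a graph $G$, the following are equivalent.
\begin{itemize}
 \item[(i)] Inequality \eqref{eq:question} holds for all $D$, $x$, $y$ whenever a single edge is deleted.
 \item[(ii)] $R(G)=1$.
 \item[(iii)] Each edge of $G$ lies on at most one cycle, and no cycle of $G$ has length divisible by $4$.
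\end{itemize}
\end{theorem}

We do not determine the exact value of $R(K_n)$ for general $n\not\equiv2\pmod4$, or that of $R_k$ for $k\ge2$, and we make no attempt to optimize $c$.

The logarithm comes from the nonnegativity of $D$. Once the vertices are sorted by the values of $A$, the entries of $[A,D]$ above the diagonal all have the same sign. This brings in triangular truncation, whose norm grows like $\frac1\pi\log n$ \cite{ACN92}; the number $L_n$ is Mathias's constant for the Schur multiplier $\sgn(k-j)$ \cite{Mat93}. For lower bounds, a matrix whose norm increases under deletion is not enough, because \textit{every} matrix admissible for $D'$ has to be controlled. We obtain this control by choosing the weights through a variational principle of Abrams and Kenyon \cite{AK17}.

The sections are arranged as follows. Section \ref{sect:prelim} contains the matrix estimates. Section \ref{sect:realize} explains how to turn a matrix into a weighted graph and gives a six-vertex example. Theorems \ref{thm:main}, \ref{thm:kedges}, \ref{thm:sparse}, and \ref{thm:cactus} are proved in Sections \ref{sect:sharp}, \ref{sect:kedges}, \ref{sect:sparse}, and \ref{sect:cactus}, respectively.


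\section{Preliminaries}\label{sect:prelim}

The commutator $M=[A,D]$ is real and skew-symmetric, with entries $m_{jk}=(a_j-a_k)d_{jk}$. The matrix $M'=[A,D']$ is obtained from it by deleting the entries on $F$. Rescaling $A$ shows that a bound $\Norm{M'}\le R\Norm M$, valid for all $A$, implies $d^D\le R\,d^{D'}$.

We write $|M|$ for the entrywise absolute value of $M$, and $M_S$ for its principal submatrix on $S$. The following standard facts will be used freely. The norm of $M_S$, and the Euclidean norm of each row and column of $M$, is at most $\Norm M$. Deleting all entries between $S$ and its complement does not increase the norm. Finally, for real skew-symmetric $M$ and a complex vector $\psi$,
\begin{equation}\label{eq:form}
 \im\psi^*M\psi=\sum_{j,k}m_{jk}\im(\overline{\psi_j}\psi_k),
 \qquad
 \Norm M=\max_{\Norm\psi=1}\im\psi^*M\psi,
\end{equation}
since $-\ii M$ is Hermitian and its spectrum is symmetric about $0$.

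\begin{lemma}\label{lem:half}
If $M'$ is obtained from $M$ by deleting entries, then
\[ \Norm{M'}\le\tfrac12\bigl(\Norm M+\Norm{\,|M|\,}\bigr).\]
\end{lemma}

\begin{proof}
We have $2M'=M+(2M'-M)$ and $|2M'-M|=|M|$.
\end{proof}

Call a real skew-symmetric $n\times n$ matrix \textit{ordered} if $m_{jk}\ge0$ whenever $j<k$. Every commutator $[A,D]$ becomes ordered when the vertices are labeled so that $a_1\ge\dots\ge a_n$. For $1\le t\le n$, put
\[
 \theta_t=\frac{(2t-1)\pi}n,\qquad v_t=\bigl(e^{\ii k\theta_t}\bigr)_{k=1}^n .
\]
The vectors $v_t$ are pairwise orthogonal, have norm $\sqrt n$, and satisfy $\overline{v_t}=v_{n+1-t}$. The next lemma is a case of Mathias's result \cite{Mat93} (see also \cite[Example 4.8]{DD07}). We give the proof because we will need the case of equality. The symbol $\circ$ denotes the entrywise product.

\begin{lemma}\label{lem:mathias}
If $M$ is ordered and $r\in\R^n$, then
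\begin{equation}\label{eq:mathias}
 r^\tp|M|r=\frac1n\sum_{t=1}^n\cot(\theta_t/2)\,\im\bigl((r\circ v_t)^*M(r\circ v_t)\bigr).
\end{equation}
Consequently, $\Norm{\,|M|\,}\le L_n\Norm M$.
\end{lemma}

\begin{proof}
For $l\ge1$ we have $\cot(\theta/2)\sin l\theta=1+2\sum_{q=1}^{l-1}\cos q\theta+\cos l\theta$. Since $\sum_t\cos q\theta_t=0$ for $0<q<n$, it follows that
\[
 \sgn(l)=\frac1n\sum_{t=1}^n\cot(\theta_t/2)\sin l\theta_t\qquad(|l|<n).
\]
Substitute this into $|m_{jk}|=\sgn(k-j)m_{jk}$ and use \eqref{eq:form} to get \eqref{eq:mathias}. The norm bound follows because $|M|$ is symmetric and $\Norm{r\circ v_t}=\Norm r$.
\end{proof}

In sums over $l$ below, $l$ ranges over the odd integers with $0<l<n$.

\begin{lemma}\label{lem:Ln}
For even $n$,
\[
 L_n=\frac2n\sum_l\csc\frac{l\pi}n=\frac2\pi\left(\log n+\gamma+\log\frac4\pi\right)+O\!\left(\frac1n\right).
\]
\end{lemma}

\begin{proof}
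By symmetry, $L_n=\frac2n\sum_l\cot\frac{l\pi}{2n}$. Pairing $l$ with $n-l$ and using $\cot u+\tan u=2\csc2u$ gives the first equality. For the second, write $\cot u=1/u+g(u)$, where $g$ is smooth on $[0,\pi/2]$. The terms $1/u$ contribute $\frac4\pi\sum_l1/l=\frac2\pi(\log2n+\gamma)+O(1/n)$. The remaining terms form a Riemann sum for $\frac2\pi\int_0^{\pi/2}g=\frac2\pi\log\frac2\pi$, with error $O(1/n)$.
\end{proof}


\section{From skew-symmetric matrices to distances}\label{sect:realize}

The \textit{graph} of a real skew-symmetric matrix $M$ has an edge $\{j,k\}$ whenever $m_{jk}\ne0$. We orient this edge as $j\to k$ if $m_{jk}>0$. All of our lower bounds rest on the next proposition. The maximization in its proof is the one that Abrams and Kenyon use to construct harmonic functions with prescribed edge energies \cite[Theorems 1 and 2]{AK17}.

\begin{proposition}\label{prop:realize}
Let $M$ be a real skew-symmetric matrix whose graph $G$ has no directed cycle. Let $F$ be a set of edges, let $H=G-F$, let $x\ne y$ be vertices, and let $\psi$ be a complex unit vector. Suppose that
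\begin{itemize}
 \item[(a)] every vertex lies on a directed path from $x$ to $y$ in $H$;
 \item[(b)] for each arc $j\to k$ in $F$, there is a directed path from $j$ to $k$ in $H$;
 \item[(c)] $p_{jk}:=2m_{jk}\im(\overline{\psi_j}\psi_k)$ is positive on each arc of $H$.
\end{itemize}
Let $P$ be the sum of $p_{jk}$ over the arcs of $H$. Then there are a Dirac operator $D$ on $G$ and a diagonal matrix $A$ with entries in $[0,1]$ such that $a_x=1$, $a_y=0$, $[A,D]=M$, and
\[
 d^D(x,y)\ge\frac1{\Norm M},\qquad d^{D'}(x,y)\le\frac1P .
\]
Moreover, the antisymmetric array $f_{jk}=2d'_{jk}\im(\overline{\psi_j}\psi_k)$ satisfies
\begin{equation}\label{eq:flow}
 |f_{jk}|\le P,\qquad
 \sum_kf_{jk}=\begin{cases}P,&j=x,\\-P,&j=y,\\0,&\text{otherwise}.\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Let $\Omega$ be the set of real vectors $a$ with $a_x=1$, $a_y=0$, and $a_j>a_k$ for each arc $j\to k$ of $H$. By acyclicity and (a), $\Omega$ is nonempty and lies in the unit cube. The function
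\[
 \sum_{j\to k\text{ in }H}p_{jk}\log(a_j-a_k)
\]
tends to $-\infty$ at the boundary of $\Omega$, so it attains its maximum at some $a\in\Omega$. On each arc $j\to k$ of $G$, put $d_{jk}=d_{kj}=m_{jk}/(a_j-a_k)$. By (b), these numbers are well defined and positive. Then $[A,D]=M$, which gives the bound on $d^D(x,y)$.

On the arcs of $H$ we have $f_{jk}=p_{jk}/(a_j-a_k)>0$. The derivative with respect to $a_j$ vanishes at the maximum, so $\sum_kf_{jk}=0$ for $j\ne x,y$. Hence $f$ is a flow from $x$ to $y$, say of value $\Phi$. For every real diagonal matrix $B$, \eqref{eq:form} gives
\[
 \im\psi^*[B,D']\psi=\sum_{j\to k\text{ in }H}f_{jk}(b_j-b_k)=\Phi\,(b_x-b_y).
\]
Taking $B=A$ shows that $\Phi=P$. Taking $B$ admissible for $D'$ then shows that $|b_x-b_y|\le1/P$. Finally, a positive flow on an acyclic graph is a sum of flows along paths from $x$ to $y$, so no arc carries more than $P$.
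\end{proof}

\begin{corollary}\label{cor:mod4}
Let $M$ be an ordered $n\times n$ matrix with $m_{j,j+1}>0$ for $1\le j<n$, and with $m_{jk}=0$ whenever $k-j$ is even. Let $F$ consist of the edges $\{j,k\}$ of its graph with $|k-j|\equiv3\pmod4$. Then Proposition \ref{prop:realize} applies with $x=1$, $y=n$, $\psi_j=\ii^j/\sqrt n$, and
\[
 P=\frac2n\sum_{\substack{j<k\\ k-j\equiv1\ (\mathrm{mod}\ 4)}}m_{jk}.
\]
In particular, $d^D(1,n)/d^{D'}(1,n)\ge P/\Norm M$.
\end{corollary}

\begin{proof}
The path $1\to2\to\dots\to n$ lies in $H$, which gives (a) and (b). On each arc of $H$ we have $\im(\overline{\psi_j}\psi_k)=1/n$.
\end{proof}

\begin{example}\label{ex:six}
Give $K_{3,3}$ the weights shown in Figure \ref{fig:six}. For $A=\frac23\diag(5,4,3,2,1,0)$, the block of $[A,D]$ with rows $1,3,5$ and columns $2,4,6$ is the orthogonal matrix
\[
 \frac13\begin{pmatrix}2&1&2\\-2&2&1\\-1&-2&2\end{pmatrix}.
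\]
Hence $d^D(1,6)\ge10/3$. Now delete the three edges of weight $6$. With $\psi_j=\ii^j/\sqrt6$ we find $\im\psi^*[B,D']\psi=\frac25(b_1-b_6)$ for every $B$, so $d^{D'}(1,6)\le5/2$. The ratio is therefore at least $4/3=\kappa_6$, which exceeds $2/\sqrt3$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
 \node[vtx,label=above left:{$1$}] (1) at (120:1) {};
 \node[vtx,label=left:{$2$}] (2) at (180:1) {};
 \node[vtx,label=below left:{$3$}] (3) at (240:1) {};
 \node[vtx,label=below right:{$4$}] (4) at (300:1) {};
 \node[vtx,label=right:{$5$}] (5) at (0:1) {};
 \node[vtx,label=above right:{$6$}] (6) at (60:1) {};
 \draw (1)--(2) node[wt,midway]{$1$};
 \draw (2)--(3) node[wt,midway]{$1$};
 \draw (3)--(4) node[wt,midway]{$1$};
 \draw (4)--(5) node[wt,midway]{$1$};
 \draw (5)--(6) node[wt,midway]{$1$};
 \draw (6)--(1) node[wt,midway]{$5$};
 \draw[del] (1)--(4) node[wt,pos=0.25]{$6$};
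 \draw[del] (2)--(5) node[wt,pos=0.75]{$6$};
 \draw[del] (3)--(6) node[wt,pos=0.25]{$6$};
\end{tikzpicture}
\caption{Example \ref{ex:six}, with a weight marked on each edge. Deleting the dashed edges lowers the distance between vertices $1$ and $6$ from $10/3$ to $5/2$.}
\label{fig:six}
\end{figure}


\section{A sharp bound in terms of the number of vertices}\label{sect:sharp}

Let $h=\lfloor n/2\rfloor$. The matrix that plays the extremal role is
\[
 M_n=\frac\ii n\sum_{t=1}^h\bigl(v_tv_t^*-\overline{v_t}\,\overline{v_t}^{\,*}\bigr).
\]
It is real and skew-symmetric of norm $1$, and its $\ii$-eigenspace is spanned by $v_1,\dots,v_h$. For $j<k$ its $(j,k)$ entry is $\mu_{k-j}$, where
\begin{equation}\label{eq:mu}
 \mu_q=\frac2n\sum_{t=1}^h\sin q\theta_t=\frac{2\sin^2(hq\pi/n)}{n\sin(q\pi/n)}\qquad(0<q<n).
\end{equation}
So $M_n$ is ordered. If $n$ is even, then $\mu_q=0$ for even $q$, while $\mu_l=\mu_{n-l}=\frac2n\csc(l\pi/n)$ for odd $l$. In that case the graph of $M_n$ is $K_{h,h}$.

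\begin{proposition}\label{prop:extremal}
Let $n\equiv2\pmod4$. Then
\[
 \sum_{l\equiv1\ (\mathrm{mod}\ 4)}\mu_l=\kappa_n,\qquad \sum_{l\equiv3\ (\mathrm{mod}\ 4)}\mu_l=\kappa_n-1,
\]
and Corollary \ref{cor:mod4} applies to $M_n$ with $P=\kappa_n$.
\end{proposition}

\begin{proof}
Call the two sums $P_1$ and $P_3$. By Lemma \ref{lem:Ln}, $P_1+P_3=L_n$. The map $l\mapsto n-l$ preserves both $\mu_l$ and the class of $l$ modulo $4$. Hence, for $s=1,3$,
\[
 \frac2n\sum_{\substack{j<k\\k-j\equiv s}}\mu_{k-j}=\frac2n\sum_{l\equiv s}(n-l)\mu_l=P_s .
\]
For $t=(n+2)/4\le h$ we have $\theta_t=\pi/2$. So the vector $\psi_j=\ii^j/\sqrt n$ satisfies $M_n\psi=\ii\psi$, and \eqref{eq:form} gives $P_1-P_3=1$. The result follows.
\end{proof}

\begin{proposition}\label{prop:strict}
Let $n\ge3$. Suppose that $M$ is an ordered $n\times n$ matrix with $\Norm M\le1$, and that deleting some edges of its graph produces $M'$ with $\Norm{M'}=\kappa_n$. Then $n\equiv2\pmod4$.
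\end{proposition}

\begin{proof}
Choose a unit vector $\psi$ with $\im\psi^*M'\psi=\kappa_n$, and put $r_k=|\psi_k|$. Then
\[
 1+L_n=\im\psi^*M\psi+\im\psi^*(2M'-M)\psi\le1+r^\tp|M|r\le1+L_n .
\]
Equality must hold throughout. By \eqref{eq:form} and \eqref{eq:mathias}, this means that
\begin{itemize}
 \item[(a)] $M\psi=\ii\psi$;
 \item[(b)] $|\im(\overline{\psi_j}\psi_k)|=r_jr_k$ whenever $m_{jk}\ne0$;
 \item[(c)] $r\circ v_t$ is an eigenvector of $M$, with eigenvalue $\ii$ for $t\le h$ and $-\ii$ for $t>n-h$.
\end{itemize}
The two families in (c) are orthogonal to each other, so $\sum_kr_k^2e^{2\pi\ii kq/n}=0$ for $2\le q\le n-1$. Conjugating the case $q=n-1$ gives the case $q=1$. Therefore $r$ is constant. Now (c) shows that $M=M_n$. (If $n$ is odd, the remaining vector $v_{h+1}$ is real and spans an invariant line, so $Mv_{h+1}=0$.)

Suppose that $n$ is odd. Then $h$ is coprime to $n$, so $\mu_1,\mu_2>0$ by \eqref{eq:mu}. By (b), $\psi_1,\psi_2,\psi_3$ are pairwise perpendicular nonzero vectors in the plane, which is impossible.

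Hence $n=2h$. Since $\mu_1>0$, (b) gives $\psi_{k+1}=\pm\ii\psi_k$, so $\psi_k^2=C(-1)^k$ for some $C\ne0$. By (a), $\psi$ is a combination of $v_1,\dots,v_h$. That is, $\psi_k=e^{\ii k\pi/n}g(\omega^k)$, where $\omega=e^{2\pi\ii/n}$ and $g$ is a polynomial of degree less than $h$. The polynomial $zg(z)^2-Cz^h$ has degree less than $n$ and vanishes at every $n$th root of unity. It is therefore zero, and comparing degrees shows that $h$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:half} and \ref{lem:mathias} give $\Norm{[A,D']}\le\kappa_n\Norm{[A,D]}$ for all $A$, which proves the inequality. If $n\equiv2\pmod4$, Proposition \ref{prop:extremal} provides weights on $K_{n/2,n/2}$ for which equality holds.

In general, $R(K_n)$ is at most the supremum of $\Norm{M'}$ over all ordered $M$ with $\Norm M\le1$ and all deletions. This supremum is attained, by compactness. If $n\not\equiv2\pmod4$, it is less than $\kappa_n$ by Proposition \ref{prop:strict}. The asymptotic formula holds for $n\equiv2\pmod4$ by Lemma \ref{lem:Ln}, and it extends to all $n$ because $R(K_n)$ is nondecreasing.
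\end{proof}


\section{Deletion of a bounded number of edges}\label{sect:kedges}

The example of Proposition \ref{prop:extremal} deletes about $n^2/8$ edges, which gives only half of the leading term in Theorem \ref{thm:kedges}. We recover the other half by replacing the deleted part of $M_n$ with a sparse random sample, as in Maurey's empirical method. We use Hoeffding's inequality \cite{Hoe63}: the mean of $T$ independent, identically distributed variables with values in $[-1,1]$ differs from its expectation by more than $s$ with probability at most $2e^{-Ts^2/2}$.

\begin{proof}[Proof of Theorem \ref{thm:kedges}]
Let $|F|\le k$, let $S$ be the set of endpoints of edges in $F$, and let $M=[A,D]$. Apart from zero rows and columns, $M-M'$ is obtained from $M_S$ by deleting entries. After relabeling and padding with zeros, $M_S$ is an ordered matrix of size $2k$. Lemmas \ref{lem:half} and \ref{lem:mathias} give $\Norm{M-M'}\le\kappa_{2k}\Norm M$. Hence $R_k\le1+\kappa_{2k}$, and Lemma \ref{lem:Ln} gives the asymptotic upper bound.

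For the lower bound, let $n\equiv2\pmod4$ be large and put $\sigma=\kappa_n-1$. Define an orthogonal matrix $U$ by $U(\xi_1,\dots,\xi_n)=(\xi_2,\dots,\xi_n,-\xi_1)$, and let $W_l=\frac12(U^l-U^{-l})$. The matrix $W_l$ is ordered: it is the sum of a matrix with entries $\frac12$ on the $l$th superdiagonal, a matrix with entries $\frac12$ on the $(n-l)$th superdiagonal, and their negative transposes. Its graph has at most $n$ edges. Moreover,
\[
 W_lv_t=\ii\sin(l\theta_t)\,v_t,\qquad M_n=\sum_l\mu_lW_l .
\]
Let $T=\lceil2\sigma^4\log4n\rceil$. Choose $l_1,\dots,l_T$ independently, taking each value $l\equiv3\pmod4$ with probability $\mu_l/\sigma$; these probabilities sum to $1$ by Proposition \ref{prop:extremal}. Put
\[
 \widetilde M=\sum_{l\equiv1\ (\mathrm{mod}\ 4)}\mu_lW_l+\frac\sigma T\sum_{q=1}^TW_{l_q}.
\]
The eigenvalue of $\widetilde M-M_n$ on $v_t$ is $\ii\sigma$ times the deviation of $\frac1T\sum_q\sin(l_q\theta_t)$ from its expectation. By Hoeffding's inequality, this deviation exceeds $\sigma^{-2}$ in absolute value with probability at most $1/(2n)$. So there is an outcome in which it does not do so for any $t$, and then $\Norm{\widetilde M}\le1+1/\sigma$.

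The matrix $\widetilde M$ is ordered and vanishes where $k-j$ is even. It agrees with $M_n$ where $|k-j|\equiv1\pmod4$. Corollary \ref{cor:mod4} therefore applies with $P=\kappa_n=1+\sigma$, and it gives a ratio of at least
\[
 \frac{1+\sigma}{1+1/\sigma}=\sigma=\frac1\pi\log n-O(1).
\]
At most $nT\le Cn\log^5n$ edges are deleted, where $C\ge1$ is an absolute constant. Given a large $k$, take the largest $n\equiv2\pmod4$ with $n\le k/(C\log^5k)$. This yields the stated bound.
\end{proof}


\section{Sparse and dense graphs}\label{sect:sparse}

Theorem \ref{thm:sparse} is the combination of Propositions \ref{prop:degree}, \ref{prop:cube}, and \ref{prop:dense}.

\subsection{Upper bounds and the hypercube}

The second estimate below is the usual bound for Schur multipliers with a sparse pattern; compare \cite{DD07}.

\begin{proposition}\label{prop:degree}
If $G$ has at least one edge, then $R(G)\le\frac12(1+\sqrt{\Delta(G)})$ and $R(G)\le\frac12+\sqrt{\delta^*(G)}$.
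\end{proposition}

\begin{proof}
Let $M=[A,D]$. By the Cauchy--Schwarz inequality, each row sum of the symmetric matrix $|M|$ is at most $\sqrt{\Delta(G)}\Norm M$. Hence so is its norm.

Next, repeatedly removing a vertex of minimum degree shows that $|M|=N+N^\tp$, where $N$ is obtained from $|M|$ by deleting entries and has at most $\delta^*(G)$ nonzero entries in each row. For every real vector $\xi$,
\[
 \Norm{N\xi}^2\le\delta^*(G)\sum_k\xi_k^2\sum_jN_{jk}^2\le\delta^*(G)\Norm M^2\Norm\xi^2 .
\]
Thus $\Norm{\,|M|\,}\le2\sqrt{\delta^*(G)}\Norm M$. Both bounds now follow from Lemma \ref{lem:half}.
\end{proof}

The next construction is a skew-symmetric form of Huang's signing of the hypercube \cite{Hua19}, with the vertices listed in Gray code order. For $\Delta=2$ it reproduces the $4$-cycle with weights $5,1,1,1$ from \cite[Theorem 1.1]{Swa26}.

\begin{proposition}\label{prop:cube}
For every $\Delta\ge1$, we have $R(Q_\Delta)\ge\frac12\sqrt{\Delta+3}$.
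\end{proposition}

\begin{proof}
Let $n=2^\Delta$, and label the vertices $0,\dots,n-1$. For $1\le r\le\Delta$, let $j_r$ be the $r$th binary digit of $j$ from the right, and let $\sigma_r(j)$ be obtained by complementing the last $r$ digits of $j$. The maps $\sigma_r$ are translations by the vectors of a basis of $\mathbb F_2^\Delta$, so the edges $\{j,\sigma_r(j)\}$ form a copy of $Q_\Delta$.

Let $\Gamma_r$ have entry $(-1)^{j_r}$ in position $(j,\sigma_r(j))$ for each $j$, and zeros elsewhere. Since $\sigma_r(j)>j$ exactly when $j_r=0$, the matrix $\Gamma_r$ is ordered, and $\Gamma_r^2=-I$. If $r<s$, then $\sigma_s$ changes the $r$th digit while $\sigma_r$ preserves the $s$th, so $\Gamma_r\Gamma_s=-\Gamma_s\Gamma_r$. It follows that $M=2\Gamma_1+\Gamma_2+\dots+\Gamma_\Delta$ satisfies $M^2=-(\Delta+3)I$.

Every difference $\sigma_r(j)-j$ is odd, and for $j<n-1$ we have $j+1=\sigma_r(j)$ for some $r$. So Corollary \ref{cor:mod4} applies. All $n/2$ edges with $r=1$ have difference $1$. For $r\ge2$, the map $\sigma_r$ reverses blocks of length $2^r$, producing the differences $1,3,\dots,2^r-1$ in each block. Thus $n/4$ of its edges have difference congruent to $1$ modulo $4$. Hence
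\[
 P=\frac2n\left(2\cdot\frac n2+(\Delta-1)\frac n4\right)=\frac{\Delta+3}2,
\]
and $P/\Norm M=\frac12\sqrt{\Delta+3}$.
\end{proof}

\subsection{A lower bound for every dense graph}

We now imitate the example of Proposition \ref{prop:extremal} inside an arbitrary graph of large degeneracy. Each of its $n$ vertices is replaced by a set of vertices, and two connected sets serve as terminals. The terminals come from Mader's contraction argument \cite{Mad67}.

\begin{lemma}\label{lem:mader}
Let $q$ be a positive integer, and let $G$ have minimum degree at least $2q$. Then there are disjoint nonempty vertex sets $T$ and $S$ such that $G[T]$ is connected, every vertex of $S$ has a neighbor in $T$, and $G[S]$ has minimum degree at least $q$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Let $T$ be a maximal connected set for which the simple graph $G/T$, obtained by contracting $T$, has at least $q$ times as many edges as vertices. Any single vertex has this property, and the whole vertex set does not. So the set $S$ of vertices outside $T$ with a neighbor in $T$ is nonempty. Adding $v\in S$ to $T$ removes one vertex and $1+\deg_{G[S]}(v)$ edges from $G/T$. By maximality, $1+\deg_{G[S]}(v)>q$.
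\end{proof}

To divide $S$ evenly, we use the theorem of Marcus, Spielman, and Srivastava.

\begin{theorem}[{\cite[Corollary 1.5]{MSS15}}]\label{thm:mss}
Let $n$ be a positive integer. Suppose that finitely many vectors $\xi_u$ satisfy $\sum_u\xi_u\xi_u^*=I$ and $\Norm{\xi_u}^2\le\eta$. Then the index set has a partition into $n$ parts $V_j$ such that
\[
 \Bigl\lVert\sum_{u\in V_j}\xi_u\xi_u^*\Bigr\rVert\le\bigl(n^{-1/2}+\eta^{1/2}\bigr)^2\qquad(1\le j\le n).
\]
\end{theorem}

The conclusion also holds if $\sum_u\xi_u\xi_u^*\le I$, since one may adjoin further short vectors.

Given a graph on $S$ without isolated vertices, let $W$ be its normalized adjacency matrix, which has entry $(\deg u\deg v)^{-1/2}$ on each edge $\{u,v\}$. Let $\phi$ be the positive unit vector proportional to $(\sqrt{\deg u})_{u\in S}$. Then $\Norm W=1$ and $W\phi=\phi$.

\begin{lemma}\label{lem:paving}
Let $n\ge6$, and suppose that the graph on $S$ has minimum degree at least $81n^{40}$. Then there are a number $\rho\in[1/n,2/n]$ and a partition $S=V_1\cup\dots\cup V_n$, with coordinate projections $\Pi_1,\dots,\Pi_n$, such that the following hold.
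\begin{itemize}
 \item[(i)] For each $n\times n$ matrix $N$, the matrix $\widehat N=n\sum_{j,k}N_{jk}\Pi_jW\Pi_k$ satisfies $\lVert\widehat N\rVert\le2\Norm N$.
 \item[(ii)] For each $k$, we have $\Norm{\Pi_k\phi}^2\ge1/(2n)$ and $\Norm{W\Pi_k\phi-\rho\phi}\le n^{-5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=(W^2)^{1/2}$. The spectral theorem gives $W=Q^{1/2}UQ^{1/2}$ with $U$ orthogonal and $U\phi=Q\phi=\phi$. Also $0\le Q\le I$ and
\[
 Q_{uu}^2\le(W^2)_{uu}=\sum_{v\sim u}\frac1{\deg u\deg v}\le\frac1{81n^{40}} .
\]
Apply Theorem \ref{thm:mss} to the columns of $Q^{1/2}$, with $\eta=\frac19n^{-20}$. We obtain a partition for which each matrix $Y_k=Q^{1/2}\Pi_kQ^{1/2}$ has norm at most $\rho=(n^{-1/2}+\frac13n^{-10})^2$. Note that $\ep=n\rho-1$ satisfies $0<\ep\le n^{-19/2}$.

Define $Z\xi=(Q^{1/2}\Pi_j\xi)_{j=1}^n$. Then $\widehat N=nZ^\tp(N\otimes U)Z$ and $\Norm Z^2=\max_j\Norm{\Pi_jQ\Pi_j}=\max_j\Norm{Y_j}\le\rho$. This proves (i).

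We have $0\le\rho I-Y_k\le\rho I$ and $\sum_k\langle\phi,(\rho I-Y_k)\phi\rangle=\ep$. Hence
\[
 \Norm{\Pi_k\phi}^2=\langle\phi,Y_k\phi\rangle\ge\rho-\ep\ge\frac1{2n},\qquad
 \Norm{(\rho I-Y_k)\phi}^2\le\rho\ep\le n^{-10}.
\]
Since $W\Pi_k\phi-\rho\phi=Q^{1/2}U(Y_k-\rho I)\phi$, this proves (ii).
\end{proof}

\begin{proposition}\label{prop:dense}
If $n\ge6$, $n\equiv2\pmod4$, and $\delta^*(G)\ge324n^{40}$, then $R(G)\ge\kappa_n/12$. Consequently, $R(G)\ge c\log\delta^*(G)$ for an absolute constant $c>0$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:mader} to a subgraph of minimum degree $\delta^*(G)$, and then again to the resulting graph $G[S]$. This gives disjoint sets $T_1,T_2,S$ such that $T_1$ and $T_2$ are connected, each vertex of $S$ has a neighbor in both, and $G[S]$ has minimum degree at least $81n^{40}$. We may discard all other vertices. Fix $x\in T_1$ and $y\in T_2$, and partition $S$ by Lemma \ref{lem:paving}. Let $A$, $D$, $D'$, and $f$ be the objects on $n$ vertices supplied by Propositions \ref{prop:extremal} and \ref{prop:realize}. Thus $[A,D]=M_n$, $a_1=1$, $a_n=0$, and \eqref{eq:flow} holds with source $1$, sink $n$, and $P=\kappa_n$.

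We define two auxiliary Dirac operators. For each $u\in S$, choose a neighbor $t(u)\in T_2$, and let $E_0$ have the entry
\[
 \phi_u\Bigl(\sum_{v:\,t(v)=t(u)}\phi_v^2\Bigr)^{-1/2}
\]
on the edge $\{u,t(u)\}$. Let $E_1$ have the entry $1$ on all edges inside $T_1$, inside $T_2$, between $T_1$ and $V_1$, and between $T_2$ and $V_n$. For $\lambda\ge1$, put
\[
 \calD_\lambda=\widehat D+E_0+\lambda E_1,\qquad \calD'_\lambda=\widehat{D'}+E_0+\lambda E_1 .
\]
These are Dirac operators on $G$, and the second arises from the first by deleting edges.

Let $A_0$ take the value $a_j$ on $V_j$, the value $1$ on $T_1$, and the value $0$ on $T_2$. Then $[A_0,\widehat D]=\widehat{M_n}$ has norm at most $2$, and $[A_0,E_1]=0$. The matrix $[A_0,E_0]$ is supported on disjoint stars, each of which contributes a block of norm at most $1$. Hence $d^{\calD_\lambda}(x,y)\ge1/3$.

Now choose $B_\lambda$ admissible for $\calD'_\lambda$, with entry $0$ at $y$ and entry $d^{\calD'_\lambda}(x,y)$ at $x$. The graph of $E_0+E_1$ is connected, so the matrices $B_\lambda$ are uniformly bounded. Let $B$ be a limit point as $\lambda\to\infty$. Then $R(G)\,b_x\ge1/3$, and $B$ equals $b_x$ on $T_1\cup V_1$ and $0$ on $T_2\cup V_n$. Each row of $[B_\lambda,\calD'_\lambda]$ indexed by $t\in T_2$ has norm at most $1$. In the limit this gives $\sum_{t(u)=t}\phi_u^2b_u^2\le\sum_{t(u)=t}\phi_u^2$. Summing over $t$, we get $\Norm{B_S\phi}\le1$.

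Compression to $S$ gives $\lVert[B_S,\widehat{D'}]\rVert\le1$. Evaluate \eqref{eq:form} at the unit vector $\sum_j\ii^j\Pi_j\phi$ and use the antisymmetry of $f$ to obtain
\[
 1\ge n^2\sum_{j,k}f_{jk}\,\langle\Pi_jB_S\phi,\,W\Pi_k\phi\rangle .
\]
By \eqref{eq:flow} and Lemma \ref{lem:paving}(ii), replacing each $W\Pi_k\phi$ by $\rho\phi$ changes the right side by at most $n^4\kappa_nn^{-5}\le1$. (Here $\kappa_n\le n$ because $L_n\le\cot\frac\pi{2n}$.) After the replacement, \eqref{eq:flow} reduces the right side to
\[
 n^2\rho\,\kappa_nb_x\Norm{\Pi_1\phi}^2\ge\tfrac12\kappa_nb_x .
\]
Therefore $b_x\le4/\kappa_n$, and $R(G)\ge\kappa_n/12$.

For the last assertion, take $n$ as large as possible and use Lemma \ref{lem:Ln}. If $\delta^*(G)$ is too small for $n=6$, use $R(G)\ge1$.
\end{proof}


\section{Graphs on which deletion never decreases the distance}\label{sect:cactus}

Conditions (i) and (ii) of Theorem \ref{thm:cactus} are equivalent, since edges can be deleted one at a time and $D'$ is again a Dirac operator on $G$. It remains to compare them with (iii).

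\subsection{Sufficiency}

The case division in the next proof follows the treatment of cycles in \cite[Section 6]{Swa26}. We use a determinant expansion in place of the Pfaffian identities there.

\begin{proposition}\label{prop:cactus}
Suppose that each edge of $G$ lies on at most one cycle and that no cycle has length divisible by $4$. Then \eqref{eq:question} holds for the deletion of any edge $e$.
\end{proposition}

\begin{proof}
We may assume that $G$ is connected. Let $A$ be admissible for $D$, and put $M=[A,D]$ and $M'=[A,D']$. It suffices to find $B$, admissible for $D'$, with $b_x-b_y\ge a_x-a_y$. If $e$ lies on no cycle, then it forms a cut, so $\Norm{M'}\le\Norm M$ and we take $B=A$.

Otherwise, let $Z$ be the cycle through $e$, with vertices $z_1,\dots,z_\ell$ in order and $e=\{z_1,z_\ell\}$. Removing the edges of $Z$ leaves $\ell$ components $G_1,\dots,G_\ell$, where $z_j\in G_j$. Say $x\in G_{j_x}$ and $y\in G_{j_y}$. Reversing the labels if necessary, we may assume that $j_x\le j_y$.

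Suppose first that $a_{z_j}\le a_{z_{j+1}}$ for some $j<\ell$. Form $B$ from $A$ by adding $a_{z_j}-a_{z_{j+1}}\le0$ to every entry on $G_{j+1}\cup\dots\cup G_\ell$. Then $[B,D']$ is obtained from $M$ by deleting $e$ and $\{z_j,z_{j+1}\}$. These two edges form a cut, so $B$ is admissible. If $x$ is among the shifted vertices then so is $y$, and therefore $b_x-b_y\ge a_x-a_y$.

Suppose instead that $a_{z_1}>\dots>a_{z_\ell}$. We claim that $\Norm{M'}\le\Norm M$, so that $B=A$ works. Write $\chi(N)=\det(\lambda I-\ii N)$. A permutation that contributes to $\chi(M)$ and uses $e$ either transposes the ends of $e$ or contains $Z$ in one of its two directions. Hence
\begin{equation}\label{eq:det}
 \chi(M)=\chi(M')-m_{z_1z_\ell}^2\,\chi\bigl(M_{V\setminus\{z_1,z_\ell\}}\bigr)-2\re(\omega)\,\chi\bigl(M_{V\setminus V(Z)}\bigr),
\end{equation}
where $\omega=\ii^\ell m_{z_1z_2}\cdots m_{z_{\ell-1}z_\ell}m_{z_\ell z_1}$. If $\ell$ is odd, then $\re\omega=0$. If $\ell\equiv2\pmod4$, then $\omega\ge0$, because $\ii^\ell=-1$, $m_{z_\ell z_1}\le0$, and the other factors are nonnegative.

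If $\Norm{M'}>\Norm M$, set $\lambda=\Norm{M'}$. Then $\chi(M')=0$, while the other three determinants in \eqref{eq:det} are positive. This is a contradiction.
\end{proof}

\subsection{Necessity}

A \textit{theta graph} is the union of three internally disjoint paths with common ends. A graph contains one exactly when some edge lies on two cycles. We will construct a matrix on a theta graph from a prescribed eigenvector. To see that the eigenvalue is the largest one, we need the following relative of the Neuberg--Pedoe inequality. For $0<|\alpha|<\pi$ and $g,g'\in\C$, put
\[
 q_\alpha(g,g')=\cot|\alpha|\;|g-g'|^2+2\sgn(\alpha)\im(\overline g\,g').
\]

\begin{lemma}\label{lem:cot}
If $\alpha$ and $\beta$ are nonzero, have the same sign, and satisfy $|\alpha+\beta|<\pi$, then
\[ q_\alpha(g,g')+q_\beta(g',g'')\ge q_{\alpha+\beta}(g,g'').\]
\end{lemma}

\begin{proof}
By complex conjugation, we may assume that $\alpha,\beta>0$. Put $\tau=\alpha+\beta$, $\xi=g'-g$, and $\zeta=g''-g'$. The left side minus the right side equals
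\begin{multline*}
 (\cot\alpha-\cot\tau)|\xi|^2+(\cot\beta-\cot\tau)|\zeta|^2-2\cot\tau\,\re(\overline\xi\zeta)+2\im(\overline\xi\zeta)\\
 =\frac{|\xi\sin\beta-e^{\ii\tau}\zeta\sin\alpha|^2}{\sin\alpha\sin\beta\sin\tau},
\end{multline*}
which is nonnegative.
\end{proof}

\begin{proposition}\label{prop:theta}
Let $\Theta$ be a theta graph with no cycle of length divisible by $4$. Then \eqref{eq:question} fails for some Dirac operator on $\Theta$ and the deletion of some single edge.
\end{proposition}

\begin{proof}
Let the paths be $Z_1,Z_2,Z_3$, of lengths $\ell_1,\ell_2,\ell_3$, each traversed from $u$ to $v$. Two of the lengths have the same parity. Label the paths so that $\ell_1\equiv\ell_2\pmod2$ and $\ell_1$ is the least length of that parity. Then $\ell_1+\ell_2\equiv2\pmod4$, so $\ell_2\ge3$. Likewise, if $\ell_1+\ell_3$ is even, then $\ell_1+\ell_3\equiv2\pmod4$ and $\ell_3\ge3$.

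Let $x$ and $y$ be the neighbors of $v$ on $Z_1$ and $Z_2$, respectively, and let $e=\{x,v\}$. Thus $x=u$ if $\ell_1=1$. Orient $\Theta$ as in Figure \ref{fig:theta}: direct $Z_1$ away from $x$, direct $Z_2$ toward $y$, and direct $Z_3$ from $u$ to $v$. This orientation is acyclic, and conditions (a) and (b) of Proposition \ref{prop:realize} hold with $F=\{e\}$. We will construct $M$ with this orientation and $\Norm M=1$, together with a unit vector $\psi$ such that $M\psi=\ii\psi$ and $p_{jk}$ is negative on $e$ and positive on all other edges. By \eqref{eq:form}, the sum of $p_{jk}$ over all arcs is then $1$. So $P>1$, and Proposition \ref{prop:realize} gives $d^{D'}(x,y)<1\le d^D(x,y)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
 \node[vtx,label=left:{$u$}] (u) at (0,0) {};
 \node[vtx,label=right:{$v$}] (v) at (6,0) {};
 \node[vtx,label=above:{$x$}] (x) at (4.6,1.1) {};
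 \node[vtx,label=below:{$y$}] (y) at (4.6,-1.1) {};
 \draw[->,thick] (x) to[bend right=18] node[wt,midway]{$Z_1$} (u);
 \draw[->,del] (x) -- node[above right]{$e$} (v);
 \draw[->,thick] (u) -- node[wt,midway]{$Z_3$} (v);
 \draw[->,thick] (u) to[bend right=18] node[wt,midway]{$Z_2$} (y);
 \draw[->,thick] (v) -- (y);
\end{tikzpicture}
\caption{The orientation in Proposition \ref{prop:theta}. The three labeled solid arrows stand for directed paths; the two short arrows are single edges.}
\label{fig:theta}
\end{figure}

\textit{Step 1: the angles.} A \textit{step} is a pair $(j,k)$ of consecutive vertices of some $Z_h$, in the order of traversal. Put $\ep_{jk}=1$ if the step agrees with the orientation, and $\ep_{jk}=-1$ otherwise. The sums of $\ep_{jk}$ along the three paths are $s_1=2-\ell_1$, $s_2=\ell_2-2$, and $s_3=\ell_3$. Define
\[
 (\tau_1,\tau_2,\tau_3)=\frac\pi4\cdot\begin{cases}
 (3,-1,3),&\ell_1+\ell_3\equiv2\pmod4,\\
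 (3,-1,1),&\ell_1+\ell_3\equiv3\pmod4,\\
 (-3,1,-1),&\ell_1+\ell_3\equiv1\pmod4.
 \end{cases}
\]
In each case, $\tau_h+s_h\pi/2$ is independent of $h$ modulo $2\pi$. Write $\tau_h$ as a sum of nonzero angles $\alpha_{jk}$ of the same sign, one for each step of $Z_h$, in such a way that $|\alpha_{jk}|>\pi/2$ on $e$ and $|\alpha_{jk}|<\pi/2$ on all other edges. This is possible because $|\tau_1|=3\pi/4$, $|\tau_2|=\pi/4$, and $\ell_3\ge3$ whenever $|\tau_3|=3\pi/4$. By the choice of the $\tau_h$, there are phases $\vartheta_j$ such that, on every step,
\[
 \vartheta_k-\vartheta_j\equiv\alpha_{jk}+\ep_{jk}\pi/2\pmod{2\pi}.
\]

\textit{Step 2: the matrix.} For a small $\eta>0$, put $(J_1,J_2,J_3)=(\eta,1+\eta,1)$, so that
\begin{equation}\label{eq:J}
 \sum_hJ_h\sgn(\tau_h)=0,\qquad\sum_hJ_h\cot|\tau_h|=1+\cot|\tau_3|\ge0 .
\end{equation}
On each step of $Z_h$, set
\[
 c_{jk}=\frac{J_he^{\ii\alpha_{jk}}}{\sin|\alpha_{jk}|}=J_h\bigl(\cot|\alpha_{jk}|+\ii\sgn(\tau_h)\bigr),\qquad c_{kj}=\overline{c_{jk}}.
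\]
For each vertex $j$, the sum $\sum_{k\sim j}c_{jk}$ is real; at $u$ and $v$ this is the first part of \eqref{eq:J}. The sum is also positive. At an interior vertex of a path, this holds because $\cot\alpha+\cot\beta>0$ when $\alpha,\beta>0$ and $\alpha+\beta<\pi$. At $u$ and $v$, it holds once $\eta$ is small. Call this sum $r_j^2$, with $r_j>0$. Define
\[
 \psi_j=r_je^{\ii\vartheta_j},\qquad m_{jk}=-m_{kj}=\frac{\ep_{jk}|c_{jk}|}{r_jr_k}\quad\text{for each step }(j,k).
\]
Then $M$ has the required orientation, and $\overline{\psi_j}(-\ii m_{jk})\psi_k=c_{jk}$ for all adjacent $j,k$. Summing over $k$ shows that $M\psi=\ii\psi$. Taking real parts shows that $p_{jk}=2J_h\cot|\alpha_{jk}|$, which is negative on $e$ and positive elsewhere. These properties persist when $\psi$ is normalized.

\textit{Step 3: the norm.} Every complex vector has the form $w=g\circ\psi$, with $\psi$ as in Step 2. Expanding, and then applying Lemma \ref{lem:cot} along each path, we get
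\begin{align*}
 w^*(I+\ii M)w&=\sum_{\text{steps }(j,k)}\Bigl(\re(c_{jk})\bigl(|g_j|^2+|g_k|^2\bigr)-2\re\bigl(c_{jk}\overline{g_j}g_k\bigr)\Bigr)\\
 &=\sum_hJ_h\sum_{\text{steps of }Z_h}q_{\alpha_{jk}}(g_j,g_k)
 \ \ge\ \sum_hJ_h\,q_{\tau_h}(g_u,g_v).
\end{align*}
The last expression is nonnegative by \eqref{eq:J}. So $-\ii M\le I$, and $\Norm M=1$ by \eqref{eq:form}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cactus}]
Proposition \ref{prop:cactus} shows that (iii) implies (i). Suppose that (iii) fails. If $G$ has a cycle of length divisible by $4$, then \eqref{eq:question} fails on that cycle by \cite[Theorem 1.4]{Swa26}. If not, then $G$ contains a theta graph to which Proposition \ref{prop:theta} applies. In both cases, extending the Dirac operator by zero shows that (i) fails for $G$.
\end{proof}

\begin{remark}
The infinite weights in the last step can be avoided. Let $H$ be the cycle or theta graph used there, and put a small entry $s>0$ on all other edges of $G$. A fixed matrix admissible for $D$ then has commutator of norm at most $1+O(s)$. After deleting $e$, the graph $H-e$ is still connected, so an admissible matrix $B$ has differences on $V(H)$ that are bounded independently of $s$. Compressing to $V(H)$ gives $\Norm{[B,D']}\le1+O(s)$. The strict inequality therefore survives for small $s$.
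\end{remark}

\section*{Declaration of Generative AI Use}

The proofs and the text of this paper were produced by an AI system (Claude).

\end{document}
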